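# A short proof of the Bourgain–Brezis–Mironescu–Ponce compactness theorem in ball Banach function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Yang, Yuan and Zhang recently proved a compactness theorem for fractional energies in ball Banach function spaces on Lipschitz domains. Their proof uses a decomposition of the domain and weighted fractional Poincaré inequalities obtained by sparse domination. We give a short proof of the full theorem that uses neither. We prove one unweighted inequality by cutting segments into equal parts, and then sum it over a sequence of shrinking cones.

## 1. The theorem

A *ball Banach function space* [12] is a Banach space $X$ of measurable functions on $\mathbb R^N$, with the norm set to $\infty$ outside $X$, such that:

- $|u|\le |v|$ a.e. implies $\|u\|_X\le\|v\|_X$;
- $0\le u_k\uparrow u$ a.e. implies $\|u_k\|_X\uparrow\|u\|_X$;
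- for every ball $B$, we have $\mathbf 1_B\in X$ and $\int_B|u|\le C_B\|u\|_X$.

The second property extends the triangle inequality to infinite sums of nonnegative functions. The spaces $X'$ and $X^{1/r}$ are defined by
$$\|v\|_{X'}=\sup_{\|u\|_X\le1}\int|uv|,\qquad \|u\|_{X^{1/r}}=\big\||u|^{1/r}\big\|_X^r .$$
The norm of $X$ is *absolutely continuous* if $\|u\mathbf 1_{E_k}\|_X\to0$ whenever $u\in X$ and $\mathbf 1_{E_k}\to0$ a.e.

Functions on an open set $\Omega$ are always extended by zero. This identifies $X(\Omega)$ with a closed subspace of $X$. The space $W^{1,X}(\Omega)$ consists of those $f\in X(\Omega)$ whose weak derivatives $\partial_if$ in $\Omega$ belong to $X(\Omega)$. We write $f_E$ for the mean of $f$ over $E$, and put
$$\sigma=|S^{N-1}|,\qquad K=\int_{S^{N-1}}|\omega_1|\,d\omega,\qquad c_q=\sigma^{1-1/q}q^{1/q}.$$

**Theorem.** *Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz domain, and let $q,r\in[1,\infty)$. Let $X$ and $X^{1/r}$ be ball Banach function spaces. Assume that $X'$ has an absolutely continuous norm and that the Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $(X^{1/r})'$. Let $s_n\in(0,1)$ with $s_n\to1$, let $f_n\in X(\Omega)$, and put*
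$$G_n(x)=\left[(1-s_n)\int_\Omega\frac{|f_n(x)-f_n(y)|^q}{|x-y|^{N+s_nq}}\,dy\right]^{1/q},\qquad x\in\Omega .$$
*Suppose that $\sup_n\|f_n\|_X<\infty$ and $\sup_n\|G_n\|_X<\infty$. Then:*

**(a)** *$\{f_n\}$ is relatively compact in $X(\Omega)$.*

**(b)** *If $f_{n_k}\to f$ in $X(\Omega)$, then $f\in W^{1,X}(\Omega)$ and*
$$\|\partial_if\|_{X(\Omega)}\le\frac{c_q}{K}\,\liminf_{k\to\infty}\|G_{n_k}\|_{X(\Omega)},\qquad i=1,\dots,N.$$

This is Theorem 1.1 of Lin, Yang, Yuan and Zhang [8]. They bound $\sum_i\|\partial_if\|_{X(\Omega)}$ with the constant $B_{q,N}=2Nc_q/K$. Summing (b) over $i$ gives their bound with $B_{q,N}/2$.

### Previous work

For $X=L^q$ the result goes back to Bourgain, Brezis and Mironescu [2], who treated radially nonincreasing kernels. Ponce [11] treated all radial kernels for $N\ge2$. Their proofs use the translation invariance of $L^q$.

The only proof we know for general $X$ is the one in [8]. It obtains (a) in five stages:

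1. At every small scale, $\Omega$ is covered with bounded overlap by cubes and Lipschitz images of half-cubes.
2. The fractional Poincaré inequality with the factor $1-s$, which originates in [3], is quoted from the literature.
3. This is upgraded to a two-weight inequality by a variant of a self-improvement theorem from [7], which rests on sparse domination.
4. The weighted inequality is transferred to the boundary pieces by reflection and by a bi-Lipschitz change of variables.
5. Finite-rank operators built from the covering approximate the sequence.

### What is new

The contribution is the proof of (a). It needs no decomposition of $\Omega$, no weighted Poincaré inequality, no sparse domination, and no reflection or flattening of the boundary. It also quotes no Poincaré inequality or nonlocal compactness theorem: the one inequality needed is proved in Section 2. The argument works under weaker hypotheses, which are listed in Section 4.

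The individual devices have precedents.

- Subdividing a segment is standard in this subject; see [2, 11, 13] and, recently, [4]. Our lemma is a version for convex sets of the inequality in [3].
- Telescoping averages along a chain is classical [5]. Related pointwise fractional estimates appear in [6].
- Lorist and Wagenaar [10] point out, for weighted Lebesgue spaces on cubes, that geometric decay across scales makes sparse domination unnecessary.
- Part (b) follows the test-function argument of [2], as does [8]. Using an odd kernel instead of a half-space saves the factor $2$.

Besides Lebesgue's differentiation theorem and the Hahn–Banach theorem, we use two textbook facts about a ball Banach function space $Z$. See [14, Chapter 15] and [9], or [1, Chapter 1] for the classical setting.

**(F1)** $Z'$ is a ball Banach function space, and $Z''=Z$ with equal norms.

**(F2)** If $Z$ has an absolutely continuous norm, then every bounded linear functional on $Z$ has the form $u\mapsto\int uv$, with $v\in Z'$ of the same norm.

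## 2. An inequality on convex sets

**Lemma.** *Let $U\subset\mathbb R^N$ be open and convex, with diameter at most $d$. For every measurable $f$ and every $\varepsilon\in(0,1)$,*
$$\iint_{U\times U}|f(x)-f(y)|\,dx\,dy\le \varepsilon\, d^{N+1-\varepsilon}\iint_{U\times U}\frac{|f(u)-f(v)|}{|u-v|^{N+1-\varepsilon}}\,du\,dv .$$

*Proof.* Call the left side $I$. Fix an integer $m\ge1$ and put $z_k=x+\frac km(y-x)$, so that
$$|f(x)-f(y)|\le\sum_{k=1}^m|f(z_{k-1})-f(z_k)|.$$
The linear map $(x,y)\mapsto(u,v)=(z_{k-1},z_k)$ has determinant $m^{-N}$. By convexity, it sends $U\times U$ into $\{(u,v)\in U\times U:|u-v|\le d/m\}$. Hence
$$I\le m^{N+1}\iint_{U\times U}|f(u)-f(v)|\,\mathbf 1_{\{m\le d/|u-v|\}}\,du\,dv .$$
Multiply by $\varepsilon m^{-1-\varepsilon}$ and sum over $m$. The lemma follows because, with $T=d/|u-v|$,
$$\sum_{m\ge1}\varepsilon m^{-1-\varepsilon}\ge\int_1^\infty\varepsilon t^{-1-\varepsilon}\,dt=1
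\qquad\text{and}\qquad
\sum_{1\le m\le T}m^{N-\varepsilon}\le T^{N+1-\varepsilon}.\qquad\square$$

## 3. Proof of the theorem

### Step 1. Two applications of Hölder's inequality

Put $\varepsilon_n=q(1-s_n)$. Discarding finitely many terms, we may assume $\varepsilon_n\le\frac12$. Define
$$\rho_n(h)=\varepsilon_n|h|^{\varepsilon_n-N}\mathbf 1_{\{|h|<1\}},\qquad 
g_n(x)=\int_\Omega\frac{|f_n(x)-f_n(y)|}{|x-y|}\,\rho_n(x-y)\,dy\quad(x\in\Omega).$$
We have $\int\rho_n=\sigma$ and $N+q-\varepsilon_n=N+s_nq$. Hölder's inequality for the measure $\rho_n(x-y)\,dy$ therefore gives
$$g_n\le c_q\,G_n. \tag{1}$$

Next, for $j\ge0$, let $A_ju(x)$ be the mean of $u$ over $B(x,2^{-j})$. Put $Y=X^{1/r}$. For nonnegative $u\in X$ and $w\in Y'$, Hölder's inequality and Tonelli's theorem give
$$\int(A_ju)^rw\le\int A_j(u^r)\,w=\int u^rA_jw\le\|u\|_X^r\,\|\mathcal Mw\|_{Y'} .$$
Take the supremum over $\|w\|_{Y'}\le1$ and use (F1) for $Y$. With $a=\|\mathcal M\|_{Y'\to Y'}^{1/r}$, this gives
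$$\|A_ju\|_X\le a\|u\|_X\qquad\text{for all }j\ge0. \tag{2}$$

### Step 2. A pointwise estimate

A bounded Lipschitz domain has the *cone property*: there is a cone
$$V=\{(z',z_N): z_N>\Lambda|z'|,\ |z|<t_0\},\qquad \Lambda>0,\quad 0<t_0\le\tfrac12,$$
such that for each $x\in\Omega$ some orthogonal image $V_x$ of $V$ satisfies $x+V_x\subset\Omega$.

To see this, cover $\partial\Omega$ by finitely many open charts in which $\Omega$ is the region above a $\Lambda$-Lipschitz graph. For small $t_0$, each ball $B(x,t_0)$ with $x\in\Omega$ lies either in $\Omega$ or in one chart. In the first case any direction works, and in the second the upward direction of the chart works.

The sets $U_j(x)=x+2^{-j}V_x$, $j\ge0$, are open, convex and decreasing. They lie in $\Omega\cap B(x,2^{-j})$ and have diameter at most $2^{-j}$. Since $V$ contains a ball, there is an integer $\kappa$, depending only on $V$, such that each $U_j(x)$ contains a dyadic cube $Q_j(x)$ of side $2^{-j-\kappa}$.

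Both $Q_j(x)$ and $Q_{j+1}(x)$ lie in $U_j(x)$. The lemma with $d=2^{-j}$ and $\varepsilon=\varepsilon_n$ gives
$$\begin{aligned}
\big|(f_n)_{Q_j(x)}-(f_n)_{Q_{j+1}(x)}\big|
&\le\frac1{|Q_j(x)|\,|Q_{j+1}(x)|}\iint_{U_j(x)\times U_j(x)}|f_n(u)-f_n(v)|\,du\,dv\\
&\le C\,2^{2jN}\,2^{-j(N+1-\varepsilon_n)}\int_{U_j(x)}g_n\\
&\le C\,2^{-j/2}A_jg_n(x).
\end{aligned}$$
Here and in Step 3, $C$ depends only on $N$ and $V$.

The cube $Q_j(x)$ fills a fixed proportion of $B(x,2^{-j})$. Hence $(f_n)_{Q_j(x)}\to f_n(x)$ as $j\to\infty$ at every Lebesgue point $x\in\Omega$ of $f_n$. Summing over $j\ge k$, we obtain for every $k\ge0$
$$\big|f_n(x)-(f_n)_{Q_k(x)}\big|\le C\sum_{j\ge k}2^{-j/2}A_jg_n(x)\qquad\text{for a.e. }x\in\Omega. \tag{3}$$

### Step 3. Proof of (a)

Every subsequence satisfies the same hypotheses, so it suffices to find one Cauchy subsequence. The sequence $(f_n)$ is bounded in $L^1(\Omega)$. By a diagonal argument, pass to a subsequence along which $(f_n)_Q$ converges for every dyadic cube $Q\subset\Omega$.

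Let $\mathcal D_k$ be the finite set of dyadic cubes of side $2^{-k-\kappa}$ contained in $\Omega$. The cube $Q_k(x)$ belongs to $\mathcal D_k$ and does not depend on $n$. So (3) gives, a.e. in $\Omega$,
$$|f_n-f_m|\le\max_{Q\in\mathcal D_k}\big|(f_n)_Q-(f_m)_Q\big|+C\sum_{j\ge k}2^{-j/2}A_j(g_n+g_m).$$
The choices of $V_x$ and $Q_j(x)$ no longer appear here, so they need not be measurable in $x$.

The maximum is a constant that tends to $0$ as $n,m\to\infty$, and $\mathbf 1_\Omega\in X$. Taking norms and using (2) and (1), we get
$$\limsup_{n,m\to\infty}\|f_n-f_m\|_X\le C\,a\,c_q\,2^{-k/2}\sup_n\|G_n\|_X .$$
Letting $k\to\infty$ proves (a).

### Step 4. Proof of (b)

Relabel the subsequence so that $f_n\to f$ in $X(\Omega)$, and hence in $L^1(\Omega)$. Fix an index $i$, a function $\varphi\in C_c^\infty(\Omega)$, and $0<\delta<\min\{1,\operatorname{dist}(\operatorname{supp}\varphi,\partial\Omega)\}$. Put
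$$T_n\varphi(x)=\int_{|h|<\delta}\frac{\varphi(x+h)-\varphi(x)}{|h|}\,\operatorname{sgn}(h_i)\,\rho_n(h)\,dh .$$

The integral $\int_{S^{N-1}}\omega_l\operatorname{sgn}(\omega_i)\,d\omega$ equals $K$ if $l=i$ and $0$ otherwise. Also $\int|h|\rho_n(h)\,dh\le\sigma\varepsilon_n$. Taylor's formula and polar coordinates therefore give
$$T_n\varphi=K\delta^{\varepsilon_n}\partial_i\varphi+O(\varepsilon_n)\longrightarrow K\partial_i\varphi\qquad\text{uniformly.} \tag{4}$$

Since $\varphi$ is Lipschitz and $f_n\in L^1$, we may apply Fubini's theorem to $\int f_nT_n\varphi$. Translating in $x$ for each fixed $h$ yields
$$\begin{aligned}
\Big|\int f_n\,T_n\varphi\Big|
&=\Big|\int_{|h|<\delta}\operatorname{sgn}(h_i)\,\rho_n(h)\int\varphi(x)\,\frac{f_n(x-h)-f_n(x)}{|h|}\,dx\,dh\Big|\\
&\le\int|\varphi|\,g_n\le c_q\|G_n\|_X\|\varphi\|_{X'} .
\end{aligned}$$
The first inequality holds because $x-h\in\Omega$ whenever $x\in\operatorname{supp}\varphi$ and $|h|<\delta$. The second follows from (1). Letting $n\to\infty$ and using (4), we obtain
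$$\Big|\int_\Omega f\,\partial_i\varphi\Big|\le L\|\varphi\|_{X'},\qquad L=\frac{c_q}{K}\liminf_{n\to\infty}\|G_n\|_X .$$

By the Hahn–Banach theorem, $\varphi\mapsto-\int f\,\partial_i\varphi$ extends from $C_c^\infty(\Omega)$ to a functional on $X'$ of norm at most $L$. By (F2) and (F1), this functional is integration against some $v\in X''=X$ with $\|v\|_X\le L$. Thus $\partial_if=v|_\Omega$ in the weak sense, which proves (b). $\qquad\blacksquare$

## 4. What the proof uses

**Part (a)** uses $\Omega$ only through boundedness and the cone property. It uses the maximal operator only through (2), and it does not use absolute continuity. So (a) holds in every dimension $N\ge1$, on every bounded open set with the cone property, and for every ball Banach function space on which the averages $A_j$, $j\ge0$, are uniformly bounded.

**Part (b)** uses neither (2) nor the cone property. It holds on every bounded open set, for every ball Banach function space $X$ such that $X'$ has an absolutely continuous norm.
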